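\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\bkt}{\beta_{\mathrm{BKT}}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The Hikami--Tsuneto law for weakly coupled XY planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the XY model on $\Z^3$ with coupling $\beta$ inside the horizontal planes and a small coupling $\eps$ between them. We prove that it has long-range order as soon as the correlation length $\xi(\beta)$ of an isolated plane exceeds a fixed power of $1/\eps$. It is disordered when $\xi(\beta)$ is below another such power. Combined with the essential singularity of $\xi$, obtained in a recent preprint, this locates the ordering transition:
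\[
\bkt-\beta_c(\eps)\asymp \frac{1}{\log^2(1/\eps)}\,.
\]
This is the law predicted by Hikami and Tsuneto in 1980, up to the value of the constant.

The proof adapts the Villain coupling of Garban and Sep\'ulveda to the cosine interaction, in order to split off a Gaussian spin-wave living in a single plane. We deduce that each doubling of $\eps$ multiplies long-distance correlations by a fixed factor larger than one. This gain closes the gap between the Simon--Lieb lower bound in two dimensions and the infrared bound in three.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context.}
Layered magnets and superconductors consist of planes with a $U(1)$ symmetry which interact only weakly with each other. A single plane never orders, and has a Berezinskii--Kosterlitz--Thouless (BKT) transition instead. The stack is three-dimensional and does order. The question addressed here is where this happens. The standard model is the following.

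\begin{definition}[Layered XY model]\label{d.model}
Let $N\geq 4$ be even and $\T_N:=(\Z/N\Z)^3$. Write sites as $p=(x,j)$, where $j$ labels the plane. Edges inside a plane are called horizontal and the others vertical. For $\beta,\eps\geq0$, let $\av{\cdot}_{\beta,\eps}$ be the expectation for the probability measure on $\theta\in(\R/2\pi\Z)^{\T_N}$ with density proportional to
\[
\exp\Big(\beta\sum_{\{a,b\}\ \mathrm{horizontal}}\cos(\theta_a-\theta_b)+\eps\sum_{\{a,b\}\ \mathrm{vertical}}\cos(\theta_a-\theta_b)\Big).
\]
The long-range order parameter and the critical point are
\[
\M(\beta,\eps):=\liminf_{N\to\infty}\frac1{N^3}\sum_{p\in\T_N}\av{\cos(\theta_0-\theta_p)}_{\beta,\eps},
\qquad
\beta_c(\eps):=\inf\{\beta:\M(\beta,\eps)>0\}.
\]
\end{definition}

Let $g_\beta(x)$ be the two-point function $\av{\cos(\theta_0-\theta_x)}$ of the XY model on $\Z^2$, defined as the limit of free boxes. The \textbf{correlation length} and the \textbf{susceptibility} of one plane are given by
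\[
\frac1{\xi(\beta)}:=\lim_{n\to\infty}-\frac1n\log g_\beta(ne_1),\qquad \chi(\beta):=\sum_{x\in\Z^2}g_\beta(x).
\]

\begin{theorem}[BKT transition \cite{FS81,vEL}]\label{th.BKT}
There is $\bkt\in(0,\infty)$ such that $\xi(\beta)<\infty$ for $\beta<\bkt$ and $\xi(\beta)=\infty$ for $\beta\geq\bkt$.
\end{theorem}

Kosterlitz \cite{Kos} predicted that $\xi$ diverges with an essential singularity. In particular, there should be $a_1,a_2>0$ such that for $\beta<\bkt$ close enough to $\bkt$,
\begin{equation}\label{e.ES}
\frac{a_1}{\sqrt{\bkt-\beta}}\leq\log\xi(\beta)\leq\frac{a_2}{\sqrt{\bkt-\beta}}\,.
\end{equation}
The essential singularity is the main result of the recent preprint \cite{OAIa}.

Hikami and Tsuneto \cite{HT} argued that the stack orders when $\xi(\beta)$ reaches a crossover length which is a power of $1/\eps$. They concluded that
\begin{equation}\label{e.HT}
\bkt-\beta_c(\eps)\approx\frac{\mathrm{const}}{\log^2(1/\eps)}\,.
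\end{equation}
Thus even a tiny coupling between planes should move the transition by a visible amount.

\subsection{Main result.}
We prove that the ordering transition does take place when $\log\xi(\beta)$ is of order $\log(1/\eps)$.

\begin{theorem}\label{th.main}
There are absolute constants $C<\infty$ and $\eps_0>0$ such that the following holds for all $\beta>0$ and $0<\eps\leq\eps_0$.
\begin{enumerate}
\item[i)] If $\xi(\beta)\geq\eps^{-C}$, then there is long-range order, and $\M(\beta,\eps)\geq\eps^{C}$.
\item[ii)] If $\xi(\beta)\leq\frac13\eps^{-1/2}$, then the two-point function on $\T_N$ decays exponentially, uniformly in $N$. In particular $\M(\beta,\eps)=0$.
\end{enumerate}
\end{theorem}

The new part is i). Part ii) is a classical mean-field bound, included for completeness. The proof of Theorem \ref{th.main} does not use \eqref{e.ES} or any other recent preprint, and neither does that of the first corollary.

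\begin{corollary}\label{c.limit}
For every $\eps>0$ one has $\beta_c(\eps)<\bkt$. Moreover $\beta_c(\eps)\to\bkt$ as $\eps\to0$.
\end{corollary}

The second corollary takes the two-dimensional estimate \eqref{e.ES} as an input.

\begin{corollary}[Hikami--Tsuneto law]\label{c.HT}
Given \eqref{e.ES}, for all sufficiently small $\eps$,
\[
\frac{(a_1/C)^2}{\log^2(1/\eps)}\leq\bkt-\beta_c(\eps)\leq\frac{9a_2^2}{\log^2(1/\eps)}\,.
\]
\end{corollary}

We do not identify the constant in \eqref{e.HT}; see Remark \ref{r.constant}.

\subsection{Links with previous works.}
\begin{enumerate}
\item The physics literature on quasi-two-dimensional magnets goes back at least to \cite{BB,HT}. A recent numerical study of this model and of the law \eqref{e.HT} is \cite{KTMD}. We know of no earlier proof that the shift of the critical point has the predicted order.

\item The usual application of the infrared bound \cite{FSS,FILS} gives $\beta_c(\eps)=O(\log(1/\eps))$, which diverges as $\eps\to0$.

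\item One can do better by combining the infrared bound with Ginibre's inequality. If $g_\beta(x)\geq c|x|^{-\eta}$ for some $\eta<1$, then the stack orders for every $\eps>0$; this follows from Lemma \ref{l.IR} below, and we claim no credit for the observation. Such a power law holds at large $\beta$ by \cite{FS81}, and at $\bkt$ by the preprint \cite{OAIb}, which obtains the exponent $1/4$. This is another route to Corollary \ref{c.limit}.

It does not give \eqref{e.HT}, which concerns $\beta<\bkt$ and distances up to a power of $\xi(\beta)$. The lower bound at our disposal in that range is the one of Simon and Lieb \cite{Sim,Lieb,Riv}. It has exponent exactly $1$, where the argument breaks down.

\item Garban and Sep\'ulveda \cite{GS20,GS21} treat the integers $m$ in the Villain weight as random variables coupled to the angles $\theta$. They exploit two facts: the $m$'s are independent given $\theta$, and a Gaussian spin-wave factors out of $\dd\theta+2\pi m$. Section \ref{s.decoupling} uses both. We reach the cosine interaction by writing it as a mixture of Villain weights, following Hartman and Watson \cite{HW}; see also \cite{AHPS}. The resulting estimate belongs to the family of Mermin--Wagner bounds, such as \cite{MS}.

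\item Section \ref{s.influence} uses Ginibre's duplicate variables \cite{Gin} together with the Cauchy--Schwarz inequality. Related quadratic inequalities appear in \cite{DN} for rotators and in \cite{RSD} for Gaussian measures on lattices.
\end{enumerate}

\subsection{Idea of proof.}
Without long-range order, the infrared bound forces in-plane correlations at distance $L$ to be at most of order $1/(L\sqrt\eps)$. For $L\leq\xi(\beta)$, an isolated plane already has correlations at least of order $1/L$. So it is enough to show that the coupling between planes improves the second bound by some power of $\eps L$.

Let $U(r)$ be the in-plane susceptibility of the stack up to distance $r$. Let $\ell$ be the \emph{crossover scale}, at which $\eps U(\ell)$ reaches a small constant.
\begin{enumerate}
\item \emph{At scale $\ell$, neighbouring planes are not yet aligned.} The vertical edges near a box of side $\ell$ can be erased at small cost. After that, one plane carries a Gaussian spin-wave of large variance, which randomizes the relative phase of the two planes.
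\item \emph{At scale $L\gg1/\eps$, neighbouring planes are aligned.} This follows from the infrared bound in the vertical direction.
\item \emph{The mismatch between (1) and (2) makes vertical edges influential.} We bound the influence of an edge from below by a discrete Wronskian of two-point functions. Summing over the vertical edges within distance $\ell$ of the origin gives
\[
\eps\,\partial_\eps\log U(4L)\geq\gamma
\]
for an absolute constant $\gamma>0$. Integrating from $\eps\approx1/L$ gives the factor $(\eps L)^\gamma$.
\end{enumerate}

\subsection{Organization of the paper.}
Section \ref{s.prelim} collects classical inequalities and their first consequences. Section \ref{s.decoupling} constructs the coupling and extracts the spin-wave. Section \ref{s.influence} estimates the influence of an edge. Section \ref{s.crossover} carries out step (1), and Section \ref{s.proof} proves the results stated above.

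\section{Preliminaries}\label{s.prelim}

\subsection{Correlation inequalities.}
Let $(\mathcal V,\mathcal E)$ be a finite graph with couplings $J_e\geq0$. Fix an orientation of each edge and write $\dd\theta(e)=\theta_b-\theta_a$ for $e=(a,b)$. The XY model on this graph has density proportional to $\exp(\sum_eJ_e\cos\dd\theta(e))$. We set
\[
\phi_p:=e^{i\theta_p},\qquad G_{pq}:=\av{\phi_p\bar\phi_q}=\av{\cos(\theta_p-\theta_q)}.
\]
We use three classical facts.

\smallskip
\noindent\textbf{Ginibre's inequality} \cite{Gin}. The function $G_{pq}$ is non-negative and non-decreasing in each $J_e$. Moreover (see for instance \cite{vEL}),
\begin{equation}\label{e.super}
G_{pq}\geq G_{pa}G_{aq}.
\end{equation}

\smallskip
\noindent\textbf{The Gaussian inequality} \cite{Bri}. For any four vertices, not necessarily distinct,
\begin{equation}\label{e.gauss}
\av{\phi_1\phi_2\bar\phi_3\bar\phi_4}\leq G_{13}G_{24}+G_{14}G_{23}.
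\end{equation}
Let us recall how to obtain this form. Write $\phi=s+it$. By $O(2)$ invariance, the left side equals $4\av{s_1s_3t_2t_4}+4\av{s_1s_4t_2t_3}$. One then applies the inequality $\av{s_as_bt_ct_d}\leq\av{s_as_b}\av{t_ct_d}=\frac14G_{ab}G_{cd}$ of \cite{Mon,Dun}.

\smallskip
\noindent\textbf{The Simon--Lieb inequality} \cite{Sim,Lieb,Riv}. Let $S\subset\mathcal V$, and let $\partial S$ be the set of vertices of $S$ with a neighbour outside $S$. Let $G^S$ be the two-point function of the model restricted to $S$. For $p\in S$ and $q\notin S\setminus\partial S$,
\begin{equation}\label{e.SL}
G_{pq}\leq\sum_{a\in\partial S}G^S_{pa}\,G_{aq}.
\end{equation}

\subsection{A single plane.}
Throughout, $|x|$ is the supremum norm of a lattice point.

\begin{lemma}\label{l.plane}
Let $\beta>0$ and $\xi=\xi(\beta)\in(0,\infty]$.
\begin{enumerate}
\item[i)] $g_\beta(x)\leq e^{-|x|/\xi}$ for all $x$, and $\chi(\beta)\leq1+8\xi^2$.
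\item[ii)] $\sum_{|x|=r}g_\beta(x)\geq e^{-r/\xi}$ for every integer $r\geq1$.
\item[iii)] $\xi(\beta)\to\infty$ as $\beta\uparrow\bkt$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) By \eqref{e.super}, $g_\beta(x+y)\geq g_\beta(x)g_\beta(y)$. Fekete's lemma shows that $\xi$ is well defined and that $g_\beta(ne_1)\leq e^{-n/\xi}$. For $x=(x_1,x_2)$, reflection symmetry gives $g_\beta(x)^2\leq g_\beta(2x_1e_1)\leq e^{-2|x_1|/\xi}$, and the same holds with $x_2$. Finally, $\sum_{n\geq1}8ne^{-n/\xi}\leq8\xi^2$.

ii) Call the sum $\varphi_r$. Iterating \eqref{e.SL} with squares of radius $r$ gives $g_\beta(nre_1)\leq\varphi_r^n$. Take $n$-th roots and let $n\to\infty$.

iii) The function $\chi$ is a supremum of continuous non-decreasing functions, so it is left-continuous. By ii) and Theorem \ref{th.BKT}, $\chi(\bkt)=\infty$. Now use i).
\end{proof}

\subsection{Block susceptibilities.}
We return to the layered model on $\T_N$. The size $N$ is always larger than twice the side of any square under consideration. Write
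\[
G_j(x):=\av{\phi_{(0,0)}\bar\phi_{(x,j)}}_{\beta,\eps},
\]
which is even in $x$ and in $j$. For an integer $r\geq1$, let $Q_r:=\{0,\dots,r-1\}^2$ and
\[
t_r(z):=\frac{\#\{(x,y)\in Q_r^2:x-y=z\}}{r^2}=\Big(1-\frac{|z_1|}r\Big)_+\Big(1-\frac{|z_2|}r\Big)_+.
\]
The two main quantities of this paper are
\begin{equation}\label{e.UV}
U(r):=\sum_zt_r(z)G_0(z),\qquad V(r):=\sum_zt_r(z)G_1(z).
\end{equation}
We write $U_\eps(r)$ when the value of $\eps$ matters. In terms of the block spins $\Sigma^j_r:=\sum_{x\in Q_r}\phi_{(x,j)}$,
\[
U(r)=r^{-2}\av{|\Sigma_r^0|^2},\qquad V(r)=r^{-2}\av{\Sigma_r^0\,\overline{\Sigma_r^1}}.
\]
Note that $U(1)=1$, and that $U$ is non-decreasing in $r$, $\beta$ and $\eps$.

\begin{lemma}\label{l.blocks}
Let $r,k\geq1$ be integers.
\begin{enumerate}
\item[i)] $V(r)\leq U(r)$ and $U(kr)\leq k^2U(r)$.
\item[ii)] For every $j$ and every translate $Q$ of $Q_r$, $\sum_{z\in Q}G_j(z)\leq4U(r)$.
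\item[iii)] If $r\leq\xi(\beta)$, there is $N_0(\beta,r)$ such that $U_\eps(r)\geq r/24$ for all $N\geq N_0$ and all $\eps\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The first bound is Cauchy--Schwarz. The second is the triangle inequality in $L^2$, since $\Sigma^0_{kr}$ is a sum of $k^2$ translates of $\Sigma^0_r$.

ii) Pick a site $w$ within distance $r/2$ of every point of $Q$. Then $t_r(z-w)\geq1/4$ on $Q$. The sum $\sum_zt_r(z-w)G_j(z)$ equals $r^{-2}$ times the correlation of two translates of $\Sigma_r^0$, so it is at most $U(r)$.

iii) By Ginibre's inequality, $\liminf_NG_0(z)\geq g_\beta(z)$ at $\eps=0$. Lemma \ref{l.plane} ii) then gives
\[
\liminf_{N\to\infty}U_0(r)\geq\frac14\sum_{|z|\leq r/2}g_\beta(z)\geq\frac14\Big(1+\frac{\lfloor r/2\rfloor}{e}\Big)\geq\frac r{8e}>\frac r{24}.
\]
Monotonicity in $\eps$ concludes the proof.
\end{proof}

\subsection{The infrared bound.}
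For $(k,k_3)\in\frac{2\pi}N\Z^3\cap(-\pi,\pi]^3$, with $k=(k_1,k_2)$, let $\hat G(k,k_3):=\sum_{x,j}e^{i(k\cdot x+k_3j)}G_j(x)\geq0$. Gaussian domination \cite{FSS,FILS} states that for $(k,k_3)\neq0$,
\begin{equation}\label{e.IR}
\hat G(k,k_3)\leq\frac1{\beta(2-\cos k_1-\cos k_2)+\eps(1-\cos k_3)}\,.
\end{equation}

\begin{lemma}\label{l.IR}
Let $\beta,\eps>0$ and $r\geq1$. Then
\begin{align}
U(r)-V(r)&\leq\frac1\eps\,,\label{e.locked}\\
\liminf_{N\to\infty}U(r)&\leq r^2\,\M(\beta,\eps)+\frac{2r}{\sqrt{\beta\eps}}\,.\label{e.upper}
\end{align}
\end{lemma}

\begin{proof}
The Fourier transform $\hat t_r$ satisfies $0\leq\hat t_r\leq\hat t_r(0)=r^2$, and its average over $k$ is $t_r(0)=1$. Hence, by \eqref{e.IR},
\[
U(r)-V(r)=\frac1{N^3}\sum_{k,k_3}\hat t_r(k)(1-\cos k_3)\hat G(k,k_3)\leq\frac1\eps\,.
\]

Similarly, $U(r)=N^{-3}\sum_{k,k_3}\hat t_r(k)\hat G(k,k_3)$. The zero mode contributes $r^2N^{-3}\hat G(0)$, whose $\liminf$ is $r^2\M$. We bound the other modes by \eqref{e.IR}. The resulting Riemann sum converges, because the singularity is integrable in dimension three.

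To estimate the limit, set $a:=\beta(2-\cos k_1-\cos k_2)\geq2\beta\|k\|_2^2/\pi^2$. Then
\[
\int_{-\pi}^\pi\frac{dk_3}{2\pi}\,\frac1{a+\eps(1-\cos k_3)}=\frac1{\sqrt{a(a+2\eps)}}\leq\frac{\pi}{2\sqrt{\beta\eps}\,\|k\|_2}\,.
\]
Splitting the remaining integral at $\|k\|_2=1/r$ gives
\[
\int_{[-\pi,\pi]^2}\frac{\hat t_r(k)}{\|k\|_2}\frac{dk}{(2\pi)^2}\leq\frac r{2\pi}+r.
\]
Since $\frac\pi2(1+\frac1{2\pi})<2$, this proves \eqref{e.upper}.
\end{proof}

\section{A Villain coupling for the XY model}\label{s.decoupling}

In this section we work on an arbitrary finite graph.

\subsection{The joint law.}
For $\kappa>0$, the normalized Villain weight is
\[
v_\kappa(x):=\sqrt{\frac\kappa{2\pi}}\sum_{m\in\Z}e^{-\frac\kappa2(x+2\pi m)^2}=\frac1{2\pi}\sum_{n\in\Z}e^{-n^2/2\kappa}e^{inx}.
\]
Let $I_n$ denote the modified Bessel functions. Hartman and Watson \cite{HW} proved that for each $J>0$ there is a probability measure $\nu_J$ on $(0,\infty)$ with
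\begin{equation}\label{e.HW}
\int e^{-n^2/2\kappa}\,\nu_J(d\kappa)=\frac{I_n(J)}{I_0(J)}\qquad(n\in\Z).
\end{equation}
Equivalently, $\int v_\kappa(x)\,\nu_J(d\kappa)=e^{J\cos x}/(2\pi I_0(J))$. As in \cite{GS20,GS21}, we keep the summation variable $m$ as a random variable. Here we also keep $\kappa$.

\begin{definition}[Villain coupling]\label{d.coupling}
Let $\mathcal E'$ be a set of edges with $J_e>0$. The Villain coupling on $\mathcal E'$ is the law of $(\theta,m,\kappa)\in[-\pi,\pi)^{\mathcal V}\times\Z^{\mathcal E'}\times(0,\infty)^{\mathcal E'}$ proportional to
\[
\prod_{e\notin\mathcal E'}e^{J_e\cos\dd\theta(e)}\prod_{e\in\mathcal E'}\Big(\sqrt{\kappa_e}\,e^{-\frac{\kappa_e}2(\dd\theta(e)+2\pi m_e)^2}\,\nu_{J_e}(d\kappa_e)\Big)\,d\theta.
\]
\end{definition}

\begin{proposition}\label{p.conditional}
Under the Villain coupling, $\theta$ has the law of the XY model. Given $\theta$, the pairs $(m_e,\kappa_e)$ are independent, and
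\[
\E[\kappa_e\mid\theta]\leq\bar\kappa(J_e),\qquad\text{where}\quad\bar\kappa(J):=e^J\sum_{j\geq0}(2j+1)(j+1)I_j(J).
\]
The function $\bar\kappa$ is finite and increasing.
\end{proposition}

\begin{proof}
The first two claims follow from \eqref{e.HW} and the product form of the law. Write $x=\dd\theta(e)$ and $J=J_e$. The conditional law of $\kappa_e$ is $2\pi I_0(J)e^{-J\cos x}v_\kappa(x)\nu_J(d\kappa)$. Since
\[
\kappa e^{-n^2/2\kappa}=\int_{|n|}^\infty se^{-s^2/2\kappa}\,ds\leq\sum_{j\geq|n|}(j+1)e^{-j^2/2\kappa},
\]
the Fourier series of $v_\kappa$ gives
\[
2\pi\kappa\,v_\kappa(x)\leq\sum_{j\geq0}(2j+1)(j+1)e^{-j^2/2\kappa}.
\]
Integrating against $\nu_J$ and using \eqref{e.HW} proves the bound. Each $I_j$ is increasing and $I_j(J)\leq I_0(J)(J/2)^j/j!$, which gives the last claim.
\end{proof}

\subsection{Decoupling of one spin-wave.}
Fix $f:\mathcal V\to\R$ and let
\[
\mathcal E_f:=\{e:\ J_e>0,\ \dd f(e)\neq0\}.
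\]
Assume that $\mathcal E_f$ is not empty, and consider the Villain coupling on $\mathcal E_f$. Define
\[
\omega_e:=\dd\theta(e)+2\pi m_e,\qquad S:=\sum_{e\in\mathcal E_f}\kappa_e\,\dd f(e)^2,\qquad X:=\frac1S\sum_{e\in\mathcal E_f}\kappa_e\,\omega_e\,\dd f(e).
\]

\begin{proposition}\label{p.decoupling}
Given $\kappa$, the variable $X$ is a centred Gaussian of variance $1/S$, and it is independent of $\theta^\circ:=\theta-Xf \pmod{2\pi}$.
\end{proposition}

\begin{proof}
Fix $\kappa$. The pair $(\theta,\omega)$ takes values in the locally compact abelian group
\[
\Gamma:=\big\{(\theta,\omega)\in(\R/2\pi\Z)^{\mathcal V}\times\R^{\mathcal E_f}:\ \omega_e=\dd\theta(e)\bmod 2\pi\ \text{ for all }e\in\mathcal E_f\big\}.
\]
Lebesgue measure in $\theta$ times counting measure in $m$ is a Haar measure on $\Gamma$. With respect to it, $(\theta,\omega)$ has a density proportional to
\[
w(\theta)\exp\Big(-\frac12\sum_{e\in\mathcal E_f}\kappa_e\omega_e^2\Big),\qquad w(\theta):=\prod_{e\notin\mathcal E_f}e^{J_e\cos\dd\theta(e)}.
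\]

The map $X:\Gamma\to\R$ is a continuous homomorphism, and $X(sf,s\,\dd f)=s$ for $s\in\R$. Set $\omega^\circ:=\omega-X\dd f$. Then $(\theta,\omega)\mapsto(X,(\theta^\circ,\omega^\circ))$ is an isomorphism of topological groups from $\Gamma$ to $\R\times\ker X$. It therefore sends Haar measure to a product of Haar measures.

By the definition of $\mathcal E_f$, we have $w(\theta)=w(\theta^\circ)$. By the definition of $X$,
\[
\sum_e\kappa_e\omega_e^2=SX^2+\sum_e\kappa_e(\omega^\circ_e)^2.
\]
So the density is $e^{-SX^2/2}$ times a function of $(\theta^\circ,\omega^\circ)$.
\end{proof}

We will apply the decoupling to a product of block spins. Its modulus is typically far below its maximum, so we need a bound relative to its actual size.

\begin{corollary}\label{c.rotation}
Suppose that $J_e\leq J$ on $\mathcal E_f$. Let $H$ be a continuous function with $H(\theta+sf)=e^{is}H(\theta)$ for all $s\in\R$. Then
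\[
|\av{H}|\leq\bar\kappa(J)\Big(\sum_{e\in\mathcal E_f}\dd f(e)^2\Big)\av{|H|}.
\]
\end{corollary}

\begin{proof}
We have $H(\theta)=e^{iX}H(\theta^\circ)$. Proposition \ref{p.decoupling} and the inequality $e^{-1/(2S)}\leq S$ give
\[
\big|\E[H(\theta)\mid\kappa]\big|=e^{-1/(2S)}\big|\E[H(\theta^\circ)\mid\kappa]\big|\leq\E\big[S\,|H(\theta)|\ \big|\ \kappa\big].
\]
Hence $|\av H|\leq\E[S|H(\theta)|]$. Now condition on $\theta$ instead, and bound $\E[S\mid\theta]$ by Proposition \ref{p.conditional}.
\end{proof}

\section{The influence of an edge}\label{s.influence}

For $A,B\geq0$, let
\[
\Phi(A,B):=\frac{(A-B)^2}{2(A+B)},\qquad\Phi(0,0):=0.
\]
By Cauchy--Schwarz, for any weights $w_i\geq0$,
\begin{equation}\label{e.subadd}
\sum_iw_i\Phi(A_i,B_i)\geq\Phi\Big(\sum_iw_iA_i,\sum_iw_iB_i\Big).
\end{equation}

\begin{proposition}\label{p.influence}
Consider the XY model on a finite graph. Let $p,q$ be vertices and let $e=(a,b)$ be an edge. Set $A:=G_{pa}G_{bq}$ and $B:=G_{pb}G_{aq}$. Then
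\[
\Phi(A,B)\leq\frac{\partial G_{pq}}{\partial J_e}\leq\frac{A+B}2\,.
\]
\end{proposition}

\begin{proof}
For $r\in\Z^{\mathcal V}$, write $F(r):=\av{e^{ir\cdot\theta}}=\av{\cos(r\cdot\theta)}$. Define
\[
r_1:=\delta_p-\delta_q+\delta_a-\delta_b,\qquad r_2:=\delta_p-\delta_q-\delta_a+\delta_b,\qquad r_3:=\delta_p+\delta_q-\delta_a-\delta_b.
\]
The derivative is the covariance of $\cos(\theta_p-\theta_q)$ and $\cos(\theta_a-\theta_b)$, that is,
\begin{equation}\label{e.derivative}
\frac{\partial G_{pq}}{\partial J_e}=\frac{F(r_1)+F(r_2)}2-G_{pq}G_{ab}.
\end{equation}
By \eqref{e.gauss}, $F(r_1)\leq G_{pq}G_{ab}+B$ and $F(r_2)\leq G_{pq}G_{ab}+A$. This is the upper bound.

For the lower bound, take two independent copies $\theta,\theta'$ of the model, and substitute $\theta=\alpha+\alpha'$ and $\theta'=\alpha-\alpha'$. This is a surjective endomorphism of a torus, so it preserves the normalized Haar measure. The product of the two Gibbs weights becomes
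\[
\mathcal K(\alpha,\alpha'):=\prod_{e'\in\mathcal E}\exp\big(2J_{e'}\cos\dd\alpha(e')\cos\dd\alpha'(e')\big).
\]
Let $Z$ be the partition function. For real continuous functions $h,h'$, set
\[
[h,h']:=\frac1{Z^2}\iint h(\alpha)h'(\alpha')\mathcal K(\alpha,\alpha')\,d\alpha\,d\alpha'.
\]
Expanding the exponentials writes $[h,h]$ as a sum of squares with non-negative coefficients. So $[\cdot,\cdot]$ is a positive semi-definite symmetric bilinear form.

The kernel $\mathcal K$ is even in $\alpha$ and in $\alpha'$ separately. Therefore, if $c_r(\alpha):=\cos(r\cdot\alpha)$ and $r\equiv r'\bmod 2$,
\[
[c_r,c_{r'}]=\frac1{Z^2}\iint e^{ir\cdot\alpha+ir'\cdot\alpha'}\mathcal K\,d\alpha\,d\alpha'=F\Big(\frac{r+r'}2\Big)F\Big(\frac{r-r'}2\Big).
\]
The vectors $r_1,r_2,r_3$ agree modulo $2$, and we obtain
\[
[c_{r_i},c_{r_i}]=F(r_i),\qquad[c_{r_1},c_{r_2}]=G_{pq}G_{ab},\qquad[c_{r_1},c_{r_3}]=B,\qquad[c_{r_2},c_{r_3}]=A.
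\]
Let $h:=c_{r_2}-c_{r_1}$. By \eqref{e.derivative}, $[h,h]=2\,\partial G_{pq}/\partial J_e$. Cauchy--Schwarz gives
\[
(A-B)^2=[h,c_{r_3}]^2\leq[h,h]\,F(r_3).
\]
Finally, $F(r_3)=\av{\phi_p\phi_q\bar\phi_a\bar\phi_b}\leq A+B$ by \eqref{e.gauss}.
\end{proof}

\section{Neighbouring planes at the crossover scale}\label{s.crossover}

We now fix the constants of the proof. Let $K\geq4$ be an integer with $\log K\geq48\,\bar\kappa(\bkt)$, and set
\begin{equation}\label{e.constants}
\delta:=\frac1{2048K^2},\qquad\gamma:=\frac\delta{3072}.
\end{equation}
The next statement is where the spin-wave enters. It holds whether or not the stack is ordered.

\begin{proposition}\label{p.unlocked}
Let $0<\beta\leq\bkt$, $\eps\geq0$, $\ell\geq1$ and $N\geq8K\ell$. If $\eps U(\ell)\leq4\delta$, then
\[
V(\ell)\leq\tfrac12U(\ell).
\]
\end{proposition}

\begin{proof}
Let $D:=\{z\in\Z^2:|z|<K\ell\}$. Let $\av{\cdot}^\sim$ be the model in which the coupling is set to $0$ on the vertical edges $\{(z,0),(z,\pm1)\}$ with $z\in D$. Define
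\[
\tilde V:=\ell^{-2}\av{\Sigma^0_\ell\,\overline{\Sigma^1_\ell}}^\sim.
\]

\smallskip
\noindent\emph{Step 1. Erasing the vertical edges costs little.}
Raise the coupling on these edges from $0$ to $\eps$. Along the way, all two-point functions are bounded by their final values. Apply the upper bound of Proposition \ref{p.influence} with $p=(x,0)$ and $q=(y,1)$. It gives
\[
V(\ell)-\tilde V\leq\frac\eps{2\ell^2}\sum_{x,y\in Q_\ell}\sum_{z\in D}\Big(G_0(z-x)\big(G_0(z-y)+G_2(z-y)\big)+2G_1(z-x)G_1(z-y)\Big).
\]
The summand consists of four products $G_j(z-x)G_{j'}(z-y)$. For each of them, we sum over $x$, then $z$, then $y$. The set $D$ lies in a square of side $2K\ell$, so Lemma \ref{l.blocks} gives
\[
\sum_{x\in Q_\ell}G_j(z-x)\leq4U(\ell),\qquad\sum_{z\in D}G_{j'}(z-y)\leq4U(2K\ell)\leq16K^2U(\ell).
\]
The sum over $y$ contributes a factor $\ell^2$. Hence
\begin{equation}\label{e.step1}
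V(\ell)-\tilde V\leq128K^2\,\eps\,U(\ell)^2\leq\tfrac14U(\ell).
\end{equation}

\smallskip
\noindent\emph{Step 2. The spin-wave randomizes the relative phase.}
Let $f$ vanish outside the plane $j=0$. In that plane, let
\[
f(z,0):=\begin{cases}1&\text{if }|z|\leq\ell,\\[2pt]1-\dfrac{\log(|z|/\ell)}{\log K}&\text{if }\ell\leq|z|\leq K\ell,\\[6pt]0&\text{if }|z|\geq K\ell.\end{cases}
\]
Every vertical edge with $\dd f\neq0$ has been erased. So in the model $\av\cdot^\sim$, the set $\mathcal E_f$ consists of horizontal edges, with coupling $\beta$.

There are $4(2n+1)$ edges between $\{|z|=n\}$ and $\{|z|=n+1\}$, and $(2n+1)\log(1+1/n)\leq3$. Therefore
\[
\sum_{e\in\mathcal E_f}\dd f(e)^2=\sum_{n=\ell}^{K\ell-1}\frac{4(2n+1)\log^2(1+1/n)}{\log^2K}\leq\frac{12}{\log K}\,.
\]
The observable $H:=\Sigma^0_\ell\,\overline{\Sigma^1_\ell}$ satisfies $H(\theta+sf)=e^{is}H(\theta)$. By Cauchy--Schwarz and Ginibre's inequality, $\av{|H|}^\sim\leq\ell^2U(\ell)$. Corollary \ref{c.rotation} now yields
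\[
\tilde V\leq\frac{12\,\bar\kappa(\bkt)}{\log K}\,U(\ell)\leq\tfrac14U(\ell).
\]
Adding \eqref{e.step1} completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{s.proof}

\subsection{A power-law gain from the coupling between planes.}

\begin{proposition}\label{p.gain}
Let $0<\beta\leq\bkt$ and $0<\eps\leq\delta$. Let $L$ be a power of $2$ and $N\geq8KL$. If $\eps U_\eps(L)\geq4$, then
\[
\eps\,\frac{\partial}{\partial\eps}\log U_\eps(4L)\geq\gamma.
\]
\end{proposition}

\begin{proof}
Let $\ell$ be the smallest power of $2$ with $\eps U(\ell)\geq\delta$. Then $\ell\leq L$. We also have $\eps U(\ell)\leq4\delta$. For $\ell=1$ this holds because $U(1)=1$, and for $\ell\geq2$ because $U(\ell)\leq4U(\ell/2)$. Proposition \ref{p.unlocked} and \eqref{e.locked} thus give
\begin{equation}\label{e.mismatch}
V(\ell)\leq\tfrac12U(\ell),\qquad\tfrac34U(L)\leq V(L)\leq U(L).
\end{equation}

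The derivative $\partial_\eps G_0(y)$ is the sum of the influences of all vertical edges, and each of them is non-negative. We keep only the edges from $a=(z,0)$ to $b=(z,1)$. Proposition \ref{p.influence}, with $p=(0,0)$ and $q=(y,0)$, gives
\[
\partial_\eps G_0(y)\geq\sum_z\Phi\big(G_0(z)G_1(y-z),\,G_1(z)G_0(y-z)\big).
\]
If $t_\ell(z)t_L(y-z)\neq0$, then $|y|\leq2L$ and so $t_{4L}(y)\geq1/4$. Hence $t_{4L}(y)\geq\frac14t_\ell(z)t_L(y-z)$ for all $y$ and $z$. Summing over $y$ and using \eqref{e.subadd}, we find
\[
\partial_\eps U(4L)\geq\tfrac14\,\Phi\big(U(\ell)V(L),\,V(\ell)U(L)\big).
\]

Let $P:=U(\ell)U(L)$. By \eqref{e.mismatch}, the first argument of $\Phi$ lies in $[\frac34P,P]$ and the second in $[0,\frac12P]$. So $\Phi\geq(P/4)^2/(3P)=P/48$. Since $U(L)\geq U(4L)/16$ and $\eps U(\ell)\geq\delta$, we conclude that
\[
\eps\,\partial_\eps U(4L)\geq\frac{\eps\,U(\ell)\,U(L)}{192}\geq\frac{\delta}{3072}\,U(4L).\qedhere
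\]
\end{proof}

\subsection{Long-range order.}

\begin{proof}[Proof of Theorem \ref{th.main} i)]
Set $C:=1+1/\gamma$, and assume that $\xi(\beta)\geq\eps^{-C}$. Since $\M$ is non-decreasing in $\beta$ and $\xi(\bkt)=\infty$, it suffices to treat $\beta\leq\bkt$. We take $\eps_0\leq\delta$ so small that $\eps_0^{-C}>\xi(\bkt/2)$. This forces $\beta>\bkt/2$.

Let $L$ be the power of $2$ with $\frac12\eps^{-C}<L\leq\eps^{-C}$. For $\eps_0$ small, $96/L\leq\eps$. By Lemma \ref{l.blocks} iii), for all large $N$ and all $s\geq0$,
\[
U_s(4L)\geq U_s(L)\geq\frac L{24}\,.
\]
In particular $sU_s(L)\geq4$ for $s\in[96/L,\eps]$. Integrating Proposition \ref{p.gain} over this interval gives
\[
U_\eps(4L)\geq\frac L{24}\Big(\frac{\eps L}{96}\Big)^\gamma\geq\frac L{24}\cdot\frac{1}{192^{\gamma}\,\eps}\geq\frac L{48\,\eps}\,.
\]
Compare this with \eqref{e.upper} at $r=4L$. We obtain
\[
16L\,\M(\beta,\eps)\geq\frac1{48\,\eps}-\frac8{\sqrt{\beta\eps}}\,.
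\]
As $\beta>\bkt/2$, the right side is at least $16$ once $\eps_0$ is small enough. Hence $\M(\beta,\eps)\geq1/L\geq\eps^C$.
\end{proof}

\subsection{Exponential decay.}

\begin{proof}[Proof of Theorem \ref{th.main} ii)]
Take $\eps_0<1/9$. By Lemma \ref{l.plane} i), the hypothesis implies $\eps\chi(\beta)<1$, which is all that we use.

Consider a finite box $\Lambda\subset\Z^3$ with free boundary conditions and vertical coupling $s\in[0,\eps]$. Let $\chi_\Lambda(s):=\max_p\sum_qG_{pq}$. This function is Lipschitz in $s$, and $\chi_\Lambda(0)\leq\chi(\beta)$. Each site has at most two vertical neighbours, so the upper bound of Proposition \ref{p.influence} gives $\chi_\Lambda'\leq\chi_\Lambda^2$ almost everywhere. Thus
\[
\chi_\Lambda(\eps)\leq\frac{\chi(\beta)}{1-\eps\chi(\beta)}
\]
for every $\Lambda$. The free infinite-volume two-point function is therefore summable. By Ginibre's inequality, some cube $S$ centred at $0$ satisfies $\sum_{a\in\partial S}G^S_{0a}<1$. Iterating \eqref{e.SL} on $\T_N$ with translates of $S$ gives exponential decay, uniformly in $N$.
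\end{proof}

\subsection{Location of the critical point.}

\begin{proof}[Proof of Corollary \ref{c.limit}]
Let $\eps\leq\eps_0$. By Lemma \ref{l.plane} iii), some $\beta<\bkt$ satisfies $\xi(\beta)\geq\eps^{-C}$. Theorem \ref{th.main} i) then gives $\beta_c(\eps)<\bkt$. Larger values of $\eps$ follow by monotonicity.

Conversely, fix $\beta<\bkt$. Then $\xi(\beta)<\infty$, so Theorem \ref{th.main} ii) gives $\beta_c(\eps)\geq\beta$ for all small $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.HT}]
Let $\lambda:=\log(1/\eps)$ be large. At $\beta=\bkt-(a_1/C\lambda)^2$, the estimate \eqref{e.ES} gives $\xi(\beta)\geq\eps^{-C}$, so the stack is ordered. At $\beta=\bkt-(3a_2/\lambda)^2$, it gives $\xi(\beta)\leq\eps^{-1/3}\leq\frac13\eps^{-1/2}$, so the stack is disordered. The function $\M$ is monotone in $\beta$, hence $\beta_c(\eps)$ lies between these two values.
\end{proof}

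\section{Concluding remarks}

\begin{remark}\label{r.constant}
The exponent $C$ produced by the proof is very large. Mean-field theory between planes predicts that the transition occurs when $\eps\chi(\beta)\asymp1$. With $\chi\approx\xi^{7/4}$, this would mean $\xi(\beta_c(\eps))=\eps^{-4/7+o(1)}$, and it would fix the constant in \eqref{e.HT}. We have shown that order requires $\eps\chi\geq1$. Whether $\eps\chi\geq\mathrm{const}$ is sufficient remains open.
\end{remark}

\begin{remark}
We do not prove that the three-dimensional transition is sharp, that is, that exponential decay holds for every $\beta<\beta_c(\eps)$. However, the two parts of Theorem \ref{th.main} bound the end of the exponential regime as well as the onset of order. So Corollaries \ref{c.limit} and \ref{c.HT} hold for either definition of the critical point.
\end{remark}

\end{document}
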